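\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\m}{\mathbf}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\mathrm{\Omega}}
\newcommand{\vty}[1]{\mathsf{#1}}
\newcommand{\Aut}[1]{\m{Aut}(\langle #1,\le\rangle)}
\newcommand{\End}[1]{\m{End}(\langle #1,\le\rangle)}

\begin{document}

\begin{frontmatter}

\title{From distributive $\ell$-monoids to $\ell$-groups, by perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
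We give a short proof of the theorem of Colacito, Galatos, Metcalfe, and Santschi that lattice-ordered groups and distributive lattice-ordered monoids satisfy the same inverse-free equations. A failure of an equation in a distributive lattice-ordered monoid is realized by continuous order-preserving maps of the real line. Adding a small positive multiple of the identity makes these maps invertible and preserves the failure. The proof uses prime filters of distributive lattices, but no representation theorem for lattice-ordered groups or monoids.
\end{abstract}

\begin{keyword}
Lattice-ordered groups, distributive lattice-ordered monoids, equational theories, order-automorphisms.
\end{keyword}

\end{frontmatter}


\section{Introduction}\label{s:introduction}

A {\em lattice-ordered group} ({\em $\ell$-group}) is a group equipped with lattice operations $\mt$ and $\jn$ whose order is invariant under left and right multiplication. A {\em distributive lattice-ordered monoid} ({\em distributive $\ell$-monoid}) is a monoid, with unit $\e$, equipped with the operations of a distributive lattice in such a way that
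\[
a(b\mt c)d = abd\mt acd\quad\text{and}\quad a(b\jn c)d = abd \jn acd
\]
for all elements $a,b,c,d$. The corresponding varieties are denoted by $\vty{LG}$ and $\vty{DLM}$. It is a basic fact that forgetting the inverse operation of an $\ell$-group leaves a distributive $\ell$-monoid (see, e.g.,~\cite{AF88}).

The standard examples come from a chain $\langle\Om,\le\rangle$. Under composition and pointwise meets and joins, its order-preserving self-maps form a distributive $\ell$-monoid $\End{\Om}$, and the bijective ones form an $\ell$-group $\Aut{\Om}$. Holland~\cite{Hol63} showed that every $\ell$-group embeds into some $\Aut{\Om}$, and Anderson and Edwards~\cite{AE84} that every distributive $\ell$-monoid embeds into some $\End{\Om}$.

Repnitski\u{\i}~\cite{Rep83} discovered that Abelian $\ell$-groups satisfy more inverse-free equations than commutative distributive $\ell$-monoids do. Colacito, Galatos, Metcalfe, and Santschi~\cite[Theorem~2.9]{CGMS22} showed that no such gap exists between $\vty{LG}$ and $\vty{DLM}$. The purpose of this paper is to give a simpler proof of their result:

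\begin{mainthm}
The varieties $\vty{LG}$ and $\vty{DLM}$ satisfy exactly the same inverse-free equations.
\end{mainthm}

The proof in~\cite{CGMS22} starts from the Anderson--Edwards theorem and encodes the failure of an equation as a preorder on a finite set of words. Its main step~\cite[Lemma~2.7]{CGMS22} makes the variables act injectively. To this end, a second preorder is built by comparing words reverse lexicographically along their prefixes, and is shown by case analysis to be transitive, total, and strictly invariant under right multiplication. The resulting partial injections are then extended to automorphisms of $\langle\Q,\le\rangle$.

Here, this main step is replaced by one observation (Lemma~\ref{l:perturb}). If $f\colon\R\to\R$ is continuous and order-preserving, then $f+\delta\cdot\mathrm{id}$ is an order-automorphism for every $\delta>0$, and strict inequalities that hold at $\delta=0$ still hold for small $\delta$. No second preorder is needed. The continuous maps are obtained directly from a prime filter (Lemma~\ref{l:continuous}), so the Anderson--Edwards theorem is not assumed either. These two lemmas, with the usual normal form for equations, make up the whole proof. They also yield two further results of~\cite{CGMS22}: the inverse-free reduct of $\Aut{\Q}$ generates $\vty{DLM}$, and $\vty{DLM}$ has the finite model property (Corollary~\ref{c:generators}).

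The ideas in Lemma~\ref{l:continuous} are not new. The action on a chain determined by a prime filter is the substance of the Anderson--Edwards theorem (see also~\cite{Bos88}). The sets that form this chain are one-sided versions of sets used by Merlier~\cite{Mer71} and in~\cite[Section~5]{CGMS22}, and their being nested is known in language theory as the Ferrers property (see~\cite{KP19}). The restriction to prefixes follows~\cite[Lemmas~2.1 and~2.2]{CGMS22} and goes back to the diagrams of Holland and McCleary~\cite{HM79}. Adding a multiple of the identity to a monotone map is a familiar device in analysis. Our contribution is its use in place of the lexicographic construction, which, to our knowledge, has not appeared before.


\section{From distributive $\ell$-monoids to continuous maps}\label{s:continuous}

In this section, we show that the failure of an equation in $\vty{DLM}$ is always witnessed by continuous order-preserving maps of the real line (Lemma~\ref{l:continuous}).

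Fix a set $X$ of variables. By a {\em word} we mean an element of the free monoid over $X$, and by a {\em basic equation} an inequality
\[
\eps=(t_1\mt\cdots\mt t_n\le s_1\jn\cdots\jn s_m),
\]
where $n,m\ge 1$, all $t_i$ and $s_j$ are words, and $t\le s$ stands for $t\mt s\approx t$. Every inverse-free equation is equivalent over $\vty{DLM}$ to finitely many basic equations. Indeed, split it into two inequalities, and use the distributive laws to write the smaller side of each as a join of meets of words and the larger side as a meet of joins of words. Such an inequality holds precisely when each of the meets lies below each of the joins.

As in~\cite{CGMS22}, maps act on the right. Given a family $f=(f_x)_{x\in X}$ of order-preserving self-maps of a chain $\langle\Om,\le\rangle$ and a word $u=x_1\cdots x_k$, let $f_u$ be the composite $f_{x_1}\cdots f_{x_k}$, with $f_\e$ the identity. We say that $f$ {\em refutes} the basic equation $\eps$ at $p\in\Om$ if
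\[
(p)f_{s_j}<(p)f_{t_i}\quad\text{for all $1\le i\le n$ and $1\le j\le m$.}
\]
Since meets and joins are computed pointwise, $\eps$ then fails in $\End{\Om}$, and it fails in $\Aut{\Om}$ if every $f_x$ is bijective.

Recall that a {\em prime filter} of a lattice is a nonempty proper upward closed subset $P$ that is closed under binary meets and contains $a$ or $b$ whenever it contains $a\jn b$. The prime filter theorem states that if $a\not\le b$ in a distributive lattice, then some prime filter contains $a$ but not $b$ (see, e.g.,~\cite[Chapter~10]{DP02}).

\begin{lemma}\label{l:continuous}
If a basic equation $\eps$ fails in a distributive $\ell$-monoid $\m{M}$, then some family of continuous order-preserving maps $\R\to\R$ refutes $\eps$ at some point.
\end{lemma}
\begin{proof}
Fix an assignment in $\m{M}$ under which $\eps$ fails, and write $\bar u$ for the value of a word $u$. By the prime filter theorem, some prime filter $P$ contains every $\bar t_i$ and no $\bar s_j$. For $a\in M$, let
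\[
P_a:=\{c\in M\mid ac\in P\}.
\]
These sets form a chain under inclusion. For if $c\in P_a\setminus P_b$ and $d\in P_b\setminus P_a$, then $ac\mt bd\in P$ and $ad\jn bc\notin P$, which is impossible because
\[
ac\mt bd\le(a\jn b)c\mt(a\jn b)d=(a\jn b)(c\mt d)=a(c\mt d)\jn b(c\mt d)\le ad\jn bc.
\]
Moreover, $P_a\subseteq P_b$ implies $P_{ac}\subseteq P_{bc}$, since $d\in P_{ac}$ means that $cd\in P_a$.

Let $W$ be the finite set of all prefixes of the words $t_i$ and $s_j$, including $\e$ and these words themselves. List the distinct sets $P_{\bar u}$ with $u\in W$ in increasing order, and let $p_u\in\{1,\dots,\lvert W\rvert\}$ be the position of $P_{\bar u}$ in the list. Since $\e\in P_{\bar t_i}\setminus P_{\bar s_j}$, we have $p_{s_j}<p_{t_i}$ for all $i,j$. Also, for $x\in X$ and $ux,vx\in W$, the previous paragraph gives
\[
p_u\le p_v\:\Longrightarrow\: p_{ux}\le p_{vx}.
\]
So for each $x\in X$, the rule $p_u\mapsto p_{ux}$, for $ux\in W$, is a well-defined order-preserving map on a finite subset of $\R$. Extend it to a continuous order-preserving map $f_x\colon\R\to\R$ that is affine between consecutive points of this subset and constant on the two remaining rays; if the subset is empty, let $f_x$ be constantly $1$. By induction on length, $(p_\e)f_u=p_u$ for every $u\in W$. Hence $f$ refutes $\eps$ at $p_\e$.
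\end{proof}


\section{From continuous maps to $\ell$-groups}\label{s:groups}

In this section, we perturb the maps provided by Lemma~\ref{l:continuous} into automorphisms (Lemma~\ref{l:perturb}) and deduce the main result (Theorem~\ref{t:main}). For comparison, we first apply the perturbation to the equation treated in~\cite[Example~2.6]{CGMS22}.

\begin{example}\label{ex:perturb}
The constant maps $f_x\colon r\mapsto 0$ and $f_y\colon r\mapsto 1$ refute $yxy\le xyx$ at the point $1$. Adding half of the identity gives the automorphisms $r\mapsto r/2$ and $r\mapsto 1+r/2$. With these maps, the words $x$, $xyx$, $yx$, $\e$, $xy$, $yxy$, $y$ send $1$ to
\[
\tfrac12<\tfrac58<\tfrac34<1<\tfrac54<\tfrac{11}{8}<\tfrac32,
\]
respectively. As $\tfrac58<\tfrac{11}{8}$, the equation fails in $\Aut{\R}$. The order induced on these seven words is the one constructed lexicographically in~\cite{CGMS22}.
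\end{example}

\begin{lemma}\label{l:perturb}
If a family $f$ of continuous order-preserving maps $\R\to\R$ refutes a basic equation $\eps$ at a point $p$, then $\eps$ fails in $\Aut{\R}$.
\end{lemma}
\begin{proof}
For $\delta\ge 0$, define a family $f^\delta$ by
\[
(r)f^\delta_x:=(r)f_x+\delta r\qquad(x\in X,\ r\in\R).
\]
If $\delta>0$, then each $f^\delta_x$ is continuous, strictly increasing, and unbounded above and below, and is therefore an order-automorphism of $\R$. For every word $u$, the number $(p)f^\delta_u$ depends continuously on $\delta$. This follows by induction on length from
\[
(p)f^\delta_{ux}=\bigl((p)f^\delta_u\bigr)f_x+\delta\cdot(p)f^\delta_u
\]
and the continuity of $f_x$. The finitely many strict inequalities $(p)f^\delta_{s_j}<(p)f^\delta_{t_i}$ hold for $\delta=0$, so they hold for all sufficiently small $\delta>0$. For any such $\delta$, the family of automorphisms $f^\delta$ refutes $\eps$ at $p$.
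\end{proof}

\begin{theorem}\label{t:main}
The varieties $\vty{LG}$ and $\vty{DLM}$ satisfy exactly the same inverse-free equations.
\end{theorem}
\begin{proof}
Inverse-free reducts of $\ell$-groups belong to $\vty{DLM}$. Hence every equation valid in $\vty{DLM}$ is valid in $\vty{LG}$, and for the converse it is enough to consider basic equations. By Lemmas~\ref{l:continuous} and~\ref{l:perturb}, a basic equation that fails in $\vty{DLM}$ fails in the $\ell$-group $\Aut{\R}$.
\end{proof}

The same maps also give Proposition~2.8 and Theorem~2.3 of~\cite{CGMS22}.

\begin{corollary}\label{c:generators}
For any inverse-free equation $\eps$, the following are equivalent:
\begin{enumerate}
\item[\rm (1)] $\vty{DLM}\models\eps$.
\item[\rm (2)] $\Aut{\Q}\models\eps$.
\item[\rm (3)] $\End{\Om}\models\eps$ for every finite chain $\langle\Om,\le\rangle$.
\end{enumerate}
\end{corollary}
\begin{proof}
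Clearly (1) implies (2) and (3). For the converses, we may assume that $\eps$ is basic. Suppose that it fails in $\vty{DLM}$, and take $W$, $p_u$, and $f$ from the proof of Lemma~\ref{l:continuous}.

In the proof of Lemma~\ref{l:perturb}, choose $\delta$ to be rational. Each affine piece of $f^\delta_x$ then has rational coefficients and positive slope, so $(r)f^\delta_x$ is rational if and only if $r$ is. Hence the maps $f^\delta_x$ restrict to order-automorphisms of $\Q$ that refute $\eps$ at $p_\e$, and (2) fails.

Next, each $f_x$ takes values in the interval $[1,\lvert W\rvert]$. So $k\mapsto\lfloor(k)f_x\rfloor$ is an order-preserving self-map of $\{1,\dots,\lvert W\rvert\}$, and it sends $p_u$ to $p_{ux}$ whenever $ux\in W$. These maps refute $\eps$ at $p_\e$, and (3) fails.
\end{proof}

Let us finally note why the argument does not apply in the commutative case, where the analogue of Theorem~\ref{t:main} is false~\cite{Rep83}. Perturbation preserves strict inequalities, but need not preserve equalities. For instance, the maps $r\mapsto r+1$ and $r\mapsto r+2$ commute, while for $\delta>0$ the two composites of their perturbations send $0$ to $3+\delta$ and $3+2\delta$.


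\end{document}
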